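\documentclass{amsart}
\usepackage[left=2cm, right=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsthm, amssymb, mathtools}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\para}[1]{\medskip\paragraph{\textbf{#1}}}
\newcommand{\demph}[1]{\textbf{\textit{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}

\title[Solution to the semirigidity problem]{Solution to the semirigidity problem for three equivalence relations: \\ a semirigid 3-net of every order at least seven}
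\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A system of equivalence relations is semirigid if the only self-maps that preserve it are the identity and the constants. Delhomm\'e, Miyakawa, Pouzet, Rosenberg and Tatsumi asked whether sets larger than the continuum carry semirigid systems of three equivalence relations, and whether there is a semirigid $3$-net of every order $\kappa\geq 7$, finite or infinite. This paper answers both questions affirmatively. The finite nets of order at least $8$ are explicit modifications of cyclic Latin squares. Gluing copies of them, we encode relational structures in $3$-nets so that the only new homomorphisms are the constant ones. The same constructions show that every monoid is the monoid of non-constant endomorphisms of a $3$-net, that every partial $3$-net embeds into a semirigid $3$-net, and that semirigidity of three equivalence relations is coNP-complete.
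\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\para{Rigidity and semirigidity}
A structure is rigid if the identity is its only endomorphism. By a theorem of Vop\v{e}nka, Pultr and Hedrl\'{\i}n \cite{VPH}, one binary relation is enough to make any set rigid. Reflexive relations are preserved by all constant maps, so for them the best one can hope for is \demph{semirigidity}: every endomorphism is the identity or a constant.

The case of equivalence relations is of particular interest in universal algebra. A family of equivalence relations is semirigid exactly when every algebra that has them as congruences has only projections and constants as operations (see \cite{DMPT}). Two equivalence relations never suffice on a set with more than one element. Z\'adori \cite{Zadori} proved that three suffice on every finite set whose size is neither $2$ nor $4$. Using three directions in the real plane, Delhomm\'e, Miyakawa, Pouzet, Rosenberg and Tatsumi extended this to the infinite sets of cardinality at most $2^{\aleph_0}$ \cite[Theorem 1.4]{DMPRT}.

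\para{Open problems on semirigid systems}
The first problem posed in \cite[Problems 1.5]{DMPRT} is whether that theorem extends to every cardinal $\kappa>2^{\aleph_0}$. It is restated as a conjecture in \cite{DMPT}. A stronger problem concerns $3$-nets, the systems formed by the rows, columns and symbols of a possibly infinite Latin square:
\begin{quote}
Does there exist a semirigid $3$-net of order $\kappa$ for every cardinal $\kappa$ (finite or not) larger or equal to $7$? \cite[Problem 1.8]{DMPRT}
\end{quote}
Phelps \cite{Phelps} had constructed Latin squares without symmetries in all finite orders $n\geq 7$, but that result does not exclude non-injective endomorphisms. A third problem \cite[Problems 1.5(2)]{DMPRT} asks for the algorithmic complexity of recognizing semirigid systems.

\para{Contribution}
We settle these three problems, working in ZFC. There is a semirigid $3$-net of every order $\kappa\geq 7$, and for infinite $\kappa$ there are $2^\kappa$ of them with only constant homomorphisms between different ones (Theorem~\ref{MainTheorem}). Hence Z\'adori's theorem holds for all sets (Corollary~\ref{CorAllSets}). Recognizing semirigid systems of three equivalence relations is coNP-complete (Theorem~\ref{ThmComplexity}).

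We also show that the non-constant endomorphisms of a $3$-net can form any prescribed monoid (Corollary~\ref{CorUniversal}), and we determine which systems occur inside semirigid ones (Theorem~\ref{ThmEmbedding}).

\para{Overview}
The difficulty with equivalence relations is that a homomorphism may collapse one part of a system and move the remainder freely. We use building blocks that can only collapse as a whole, and we join them so that the collapse of one forces the whole map to be constant. There are three steps.
\begin{description}
\item[blocks] Section~\ref{SecFinite} constructs finite nets with no non-trivial quotients or automorphisms.
\item[completion] Section~\ref{SecFree} recalls how to complete a partial net without creating finite subnets of order at least $2$.
\item[encoding] Section~\ref{SecEncoding} arranges blocks like the adjacency matrix of a directed graph. The block of an arc $x\to y$ has two rows in common with the block of $x$ and two columns in common with the block of $y$.
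\end{description}
Section~\ref{SecMain} applies the encoding to the rigid relations of \cite{VPH}.

Several ingredients are classical. Replacing arcs by rigid blocks, and embedding categories up to constant maps, are standard methods described in \cite{PT}. The free completion is due to Bates \cite{Bates} for nets and to Hall \cite{Hall} for projective planes, and Mendelsohn \cite{Mendelsohn} used it to prescribe collineation groups of planes. The closest algebraic precedent is the work of Pigozzi and Sichler \cite{PS} on homomorphisms of Steiner triple systems and quasigroups. A homomorphism of quasigroups is a single map, whereas a homomorphism of nets consists of three independent maps $\alpha,\beta,\gamma$ with $\alpha(x)\beta(y)=\gamma(xy)$. Controlling the former therefore does not control the latter.

\section{Preliminaries on nets}\label{SecPrelim}
We fix our terminology and collect some elementary facts.

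\begin{definition}
A \demph{system} is a set, whose elements are called \demph{points}, equipped with three equivalence relations. The classes of the three relations are called \demph{rows}, \demph{columns} and \demph{symbols}, respectively. These are the three \demph{kinds} of \demph{lines}. A \demph{homomorphism} is a map that preserves each of the three relations. A system is \demph{semirigid} if each of its endomorphisms is constant or the identity.
\end{definition}

\begin{notation}
Lines of different kinds are regarded as different even if they coincide as sets. A homomorphism $f$ maps each line $\ell$ into a unique line of the same kind, which we denote by $f[\ell]$. A subset $K$ of a system is a system with the restricted relations, and a line that meets $K$ is also called a line of $K$. An embedding is an isomorphism onto a subset.
\end{notation}

\begin{definition}
A system is a \demph{partial net} if any two lines of different kinds have at most one common point. A non-empty system is a \demph{net} (or $3$-net) if any two lines of different kinds have exactly one common point. A \demph{subnet} of a system is a subset that is a net.
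\end{definition}

In a net, the lines of one kind correspond bijectively to the points on any line of another kind. So a single cardinal $\kappa$, the \demph{order}, counts the lines of each kind and the points on each line. The net has $\kappa^2$ points.

The next observation is part of a theorem of Z\'adori (see \cite[Theorem 1.7]{DMPRT}).

\begin{lemma}\label{LemNecessary}
Every semirigid system is a partial net.
\end{lemma}
\begin{proof}
On two points the transposition is always an endomorphism, so we may assume that there are at least three points. Suppose, say, that $p\neq q$ have the same row and the same column. If they also have the same symbol, every map with image $\{p,q\}$ is an endomorphism. Otherwise, sending the points on the symbol of $p$ to $p$ and all other points to $q$ is an endomorphism. In both cases semirigidity fails.
\end{proof}

\begin{lemma}\label{LemImage}
Let $f\colon N\to P$ be a homomorphism from a net to a partial net. Then $f(N)$ is a subnet of $P$. If $f$ is injective, then $f[\ell]\neq f[\ell']$ for any two distinct lines $\ell,\ell'$, and so $f$ is an embedding.
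\end{lemma}
\begin{proof}
Two lines of $f(N)$ of different kinds have the form $f[\ell]$, $f[m]$, and both contain $f(\ell\cap m)$. Next, suppose that $\ell\neq\ell'$ and $f[\ell]=f[\ell']$. Take a line $m$ of another kind. The distinct points $\ell\cap m$ and $\ell'\cap m$ are both sent to the unique point of $f[\ell]\cap f[m]$.
\end{proof}

\begin{lemma}\label{LemSubnets}
The following hold.
\begin{enumerate}
\item If two subnets $K,K'$ of a partial net have a common row and a common column, then $K\cap K'$ is a subnet, and its lines are exactly the common lines of $K$ and $K'$.
\item A proper subnet of a net of finite order $n$ has order at most $n/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Two common lines of different kinds meet in a point of $K$ and in a point of $K'$, and these points coincide. Every common line can be paired in this way with the given row or the given column. Both assertions follow.

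(2) Let $K$ have order $k<n$, and take a row that misses $K$. Its $k$ points on the columns of $K$ lie on $k$ distinct symbols. None of these is a symbol of $K$, because a column of $K$ and a symbol of $K$ meet inside $K$. Thus $k\leq n-k$.
\end{proof}

\begin{definition}[Simplicity and asymmetry]
A net is \demph{simple} if every homomorphism from it to a partial net is constant or injective. It is \demph{asymmetric} if the identity is its only automorphism.
\end{definition}

An injective endomorphism of a finite net is an automorphism by Lemma~\ref{LemImage}. Therefore a finite net that is simple and asymmetric is semirigid.

\section{Simple asymmetric nets of finite order}\label{SecFinite}
This section proves the following proposition.

\begin{proposition}\label{PropFinite}
For every integer $n\geq 7$, there is a simple asymmetric net of order $n$.
\end{proposition}

\subsection{Nets from sets of permutations}
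A set $\Sigma$ of permutations of a non-empty set $\Omega$ is \demph{sharply transitive} if for all $x,y\in\Omega$ exactly one $g\in\Sigma$ satisfies $g(x)=y$.

\begin{notation}
For such a set, $L(\Sigma)$ denotes the net on $\Sigma\times\Omega$ in which $(g,x)$ has row $g$, column $x$ and symbol $g(x)$. Permutations are composed from right to left. We write $\Z_n$ for the integers modulo $n$, and $t_i$ for the translation $x\mapsto x+i$ of $\Z_n$.
\end{notation}

Every net is isomorphic to some $L(\Sigma)$: index both its columns and its symbols by a set $\Omega$, and read each row as a permutation. An automorphism of $L(\Sigma)$ permutes the columns by some $\beta$ and the symbols by some $\gamma$, and then it sends the row $g$ to $\gamma g\beta^{-1}$. We thus identify automorphisms with the pairs $(\beta,\gamma)$ such that $\gamma\Sigma\beta^{-1}=\Sigma$. If the rows $g,h$ are sent to $g',h'$, then
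\begin{equation}\label{EqConj}
(g')^{-1}h'=\beta\,(g^{-1}h)\,\beta^{-1}.
\end{equation}

\begin{lemma}\label{LemSimple}
Let $\Sigma$ be sharply transitive on $\Z_n$. Then $L(\Sigma)$ is simple in each of the following cases.
\begin{enumerate}
\item The number $n$ is prime.
\item The set $\Sigma$ contains $t_i$ and $t_{i+1}$ for some $i$, and for each divisor $d$ of $n$ with $1<d<n$, some member of $\Sigma$ fails to preserve congruence modulo $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be a homomorphism to a partial net. Write $x\sim y$ if $f$ maps the columns $x,y$ into the same column, and $x\approx y$ if it maps the symbols $x,y$ into the same symbol. For each $g\in\Sigma$, the points $f(g,x)$ and $f(g,y)$ lie on a common row, so
\begin{equation}\label{EqKernel}
x\sim y\iff f(g,x)=f(g,y)\iff g(x)\approx g(y).
\end{equation}
If $\sim$ is total, so is $\approx$, and $f$ is constant. If $\sim$ is equality, so is $\approx$, and $f$ is injective. We show that there is no other possibility. By \eqref{EqKernel}, the relation $\sim$ is invariant under all $g^{-1}h$ with $g,h\in\Sigma$.

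In case (1), these permutations generate a transitive group. The classes of $\sim$ therefore have a common size, which is $1$ or $n$.

In case (2), $\sim$ is invariant under $t_1$, so it is congruence modulo a divisor $d$ of $n$. Taking $g=t_i$ in \eqref{EqKernel} shows that $\approx$ is the same congruence. Then \eqref{EqKernel} says that every member of $\Sigma$ preserves it, and so $d=1$ or $d=n$.
\end{proof}

\subsection{Orders at least nine}
We replace the three rows $t_{-1},t_0,t_1$ of the cyclic Latin square by three involutions. They come from an edge colouring of the cycle with vertex set $\Z_n$ and edges $\{x,x+1\}$.

\begin{setting}\label{SetColouring}
For an integer $n\geq 9$, we fix the following data.
\begin{itemize}
\item The number $q\in\{2,3,4\}$ satisfies $n+q+1\equiv 0\pmod 3$, and $p=n-q-3$. We have $p\geq 3$, since $q=2$ when $n=9$.
\item The map $s\colon\Z_n\to\{+1,-1\}$ has the sequence of signs
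\[
\underbrace{+\cdots+}_{p}\;\;-\;\;+\,+\;\;\underbrace{-\cdots-}_{q}.
\]
\item The map $c\colon \Z_n\to\Z_3$ satisfies $c(x)-c(x-1)=s(x)$. It exists because the sum of the signs is $n-2q-2\equiv 0\pmod 3$. We give the edge $\{x,x+1\}$ the colour $c(x)$, so that adjacent edges have different colours.
\item For $a\in\Z_3$, the involution $\tau_a$ exchanges the ends of each edge of colour $a$ and fixes all other vertices.
\item $\Sigma_n=\{\tau_0,\tau_1,\tau_2\}\cup\{t_i\mid 2\leq i\leq n-2\}$.
\end{itemize}
\end{setting}

For every $x$ we have $\{\tau_0(x),\tau_1(x),\tau_2(x)\}=\{x-1,x,x+1\}$, so $\Sigma_n$ is sharply transitive. Call an edge \demph{marked} if some $\tau_a$ fixes both of its ends. For a permutation $g$ of $\Z_n$, put $D(g)=\{g(x)-x\mid x\in\Z_n\}$.

\begin{lemma}\label{LemMarked}
In Setting~\ref{SetColouring}, we have $D(\tau_a)=\{-1,0,1\}$ for each $a$. The identity is the only map of the form $x\mapsto\pm x+b$ that preserves the set of marked edges.
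\end{lemma}
\begin{proof}
The vertex $x$ is fixed by $\tau_a$ exactly when $a$ is the colour missing at $x$, which is $\mu(x)=-c(x-1)-c(x)$. In $\Z_3$ we have
\[
\mu(x+1)-\mu(x)=-s(x)-s(x+1).
\]
Hence $\mu$ takes all three values on three consecutive vertices of sign $+$. So each $\tau_a$ fixes some vertex and moves another, which gives the first assertion.

The formula also shows that $\{x,x+1\}$ is marked exactly when $s(x)\neq s(x+1)$. Deleting the marked edges thus leaves four paths, with $p,1,2,q$ vertices in cyclic order. A rotation or reflection that preserves the marked edges must fix the only one-vertex path. The reflection in that vertex would exchange the neighbouring paths, which have $p\geq3$ and $2$ vertices. Only the identity remains.
\end{proof}

The next lemma is stated in slightly greater generality than is needed for $\Sigma_n$, with a view to Theorem~\ref{ThmEmbedding}.

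\begin{lemma}\label{LemAffine}
In Setting~\ref{SetColouring}, let $\Sigma$ be a sharply transitive set on $\Z_n$ containing $\tau_0,\tau_1,\tau_2,t_2,t_3$. Assume that for each $g\in\Sigma\setminus\{\tau_0,\tau_1,\tau_2\}$, the set $D(g)$ lies in a coset of a proper subgroup. For an automorphism $(\beta,\gamma)$ of $L(\Sigma)$, put
\[
J=\{i\mid t_i\in\Sigma\text{ and }\gamma t_i\beta^{-1}\text{ is a translation}\},\qquad
A=\{i\mid \beta t_i\beta^{-1}\text{ is a translation}\}.
\]
\begin{enumerate}
\item The net $L(\Sigma)$ is simple.
\item The set $A$ is a subgroup of $\Z_n$, and $J$ lies in a coset of $A$.
\item If $J\neq\emptyset$ and $A=\Z_n$, then $\beta=\gamma=\id$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that every $\tau_a$ preserves congruence modulo a divisor $d$ of $n$ with $1<d<n$. Then $\tau_a(x)-x$ and $\tau_a(x+d)-(x+d)$ are congruent modulo $d$. Both lie in $\{-1,0,1\}$, so one is zero if and only if the other is. Thus $t_d$ preserves the marked edges, contrary to Lemma~\ref{LemMarked}. Now Lemma~\ref{LemSimple}(2) applies.

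(2) The set $A$ is clearly a subgroup, and \eqref{EqConj} gives $j-i\in A$ for all $i,j\in J$.

(3) Write $\beta t_1\beta^{-1}=t_u$. Then $\beta(x)=ux+b$ for some $b$, and $u$ is a unit. Since $\gamma t_i\beta^{-1}$ is a translation for some $i$, we have $\gamma(x)=ux+b+e$ for some $e$. It follows that
\[
D(\gamma g\beta^{-1})=uD(g)+e
\]
for every $g$. In particular, $D(\gamma\tau_a\beta^{-1})=\{e-u,e,e+u\}$. This set lies in no coset of a proper subgroup, so $\gamma\tau_a\beta^{-1}$ is one of $\tau_0,\tau_1,\tau_2$ and $\{e-u,e,e+u\}=\{-1,0,1\}$. Adding up the elements gives $3e=0$. As $e\in\{-1,0,1\}$ and $n>3$, we get $e=0$ and $u=\pm1$. So $\beta=\gamma$ is a rotation or reflection, and conjugation by it permutes the $\tau_a$. It therefore preserves the marked edges, and it is the identity by Lemma~\ref{LemMarked}.
\end{proof}

\begin{proposition}\label{PropNine}
For every $n\geq 9$, the net $L(\Sigma_n)$ is simple and asymmetric.
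\end{proposition}
\begin{proof}
Lemma~\ref{LemAffine} applies to $\Sigma_n$ and gives simplicity. Take an automorphism $(\beta,\gamma)$. At most three of the $n-3$ translations in $\Sigma_n$ are sent to non-translations, so $|J|\geq n-6>0$. It suffices to show that the index $d$ of $A$ in $\Z_n$ is $1$.

If $d\geq 4$, then $n-6\leq n/4$, which is false for $n\geq 9$. If $d$ is $2$ or $3$, then every coset of $A$ meets $\{-1,0,1\}$, a set disjoint from $J$. Hence $n-6\leq|J|\leq n/d-1$. This forces $d=2$, $n=10$ and $J=\{2,4,6,8\}$.

In this remaining case, $t_3$ and $t_5$ are sent to some $\tau_a$ and $\tau_{a'}$. By \eqref{EqConj}, and because $2\in A$, the permutation $\tau_a\tau_{a'}=\beta t_2\beta^{-1}$ is a translation of order $5$. But it moves a fixed point of $\tau_{a'}$ by $0$ or $\pm1$, and none of these has order $5$ in $\Z_{10}$.
\end{proof}

\subsection{Orders seven and eight}

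\begin{fact}[Phelps \cite{Phelps}]\label{FactPhelps}
For every integer $n\geq7$, there is a net of order $n$ such that the graph joining two distinct points when they lie on a common line has no non-trivial automorphism.
\end{fact}

\begin{proof}[Proof of Proposition~\ref{PropFinite}]
The orders $n\geq 9$ are covered by Proposition~\ref{PropNine}. For $n=7$, the net in Fact~\ref{FactPhelps} is asymmetric, and it is simple by Lemma~\ref{LemSimple}(1).

For $n=8$, let $\Sigma$ consist of the rows of the following Latin square.
\[
\begin{array}{c|cccccccc|c|l}
g&0&1&2&3&4&5&6&7&\text{parity}&t_4^{-1}g\\ \hline
g_1&1&0&2&4&3&5&7&6&\text{odd}&(0\,5\,1\,4\,7\,2\,6\,3)\\
g_2&7&2&1&3&5&4&6&0&\text{odd}&(0\,3\,7\,4\,1\,6\,2\,5)\\
g_3&0&1&3&2&4&6&5&7&\text{even}&(0\,4)(1\,5\,2\,7\,3\,6)\\
g_4&2&7&4&5&6&3&0&1&\text{odd}&(0\,6\,4\,2)(1\,3)(5\,7)\\
g_5&6&3&0&1&2&7&4&5&\text{odd}&(0\,2\,4\,6)(1\,7)(3\,5)\\
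t_3&3&4&5&6&7&0&1&2&\text{odd}&(0\,7\,6\,5\,4\,3\,2\,1)\\
t_4&4&5&6&7&0&1&2&3&\text{even}&\id\\
t_5&5&6&7&0&1&2&3&4&\text{odd}&(0\,1\,2\,3\,4\,5\,6\,7)
\end{array}
\]
Since $g_3(1)=1$ and $g_3(5)=6$, the row $g_3$ preserves congruence neither modulo $2$ nor modulo $4$. So $L(\Sigma)$ is simple by Lemma~\ref{LemSimple}(2).

An automorphism $(\beta,\gamma)$ either preserves the parity of every row or reverses the parity of every row. There are two even rows and six odd ones, so it preserves $\{g_3,t_4\}$. The permutation $g_3^{-1}g_1=(0\,1)(2\,3\,4)(5\,6\,7)$ has a $3$-cycle, while no entry of the last column does. By \eqref{EqConj}, the rows $g_3$ and $t_4$ are therefore both fixed. Conjugation by $\beta$ then permutes the entries of the last column and fixes $(0\,4)(1\,5\,2\,7\,3\,6)$.

The two entries of order $4$ have the same square $(0\,4)(2\,6)$, so $\beta$ commutes with this square as well. Hence $\beta$ preserves $\{0,4\}$ and $\{2,6\}$. On the support of the $6$-cycle $(1\,5\,2\,7\,3\,6)$, it acts as a power of that cycle, which must be the identity or $(1\,7)(2\,6)(3\,5)$. In either case $\beta$ commutes with $(1\,3)(5\,7)$. So conjugation by $\beta$ fixes $t_4^{-1}g_4$, and $\beta$ commutes with $(0\,6\,4\,2)$.

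This leaves $\beta=\id$ and $\beta=(0\,4)(1\,7)(2\,6)(3\,5)$. The latter conjugates $(0\,1\,2\,3\,4\,5\,6\,7)$ to $(0\,3\,2\,1\,4\,7\,6\,5)$, which is not in the last column. Thus $\beta=\id$, and $\gamma=\id$ because the row $t_4$ is fixed.
\end{proof}

\section{Free completion of a partial net}\label{SecFree}
The construction in this section goes back to \cite{Hall,Bates}. We include proofs of the properties that we need.

Let $P$ be a non-empty partial net. For each unordered pair $\{\ell,m\}$ of lines of different kinds with no common point, add a new point. Place it on $\ell$, on $m$, and on a new line of the third kind that contains no other point. Call the resulting system $P^+$.

The system $P^+$ is a partial net containing $P$. Indeed, each new line has a single point, and two old lines of different kinds now have exactly one common point.

\begin{definition}
The \demph{free completion} of $P$ is $F(P)=\bigcup_{k<\omega}P_k$, where $P_0=P$ and $P_{k+1}=P_k^+$.
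\end{definition}

\begin{proposition}\label{PropFree}
For a non-empty partial net $P$, the following hold.
\begin{enumerate}
\item The system $F(P)$ is a net. If $P$ is infinite, its order is $|P|$.
\item Every homomorphism from $P$ to a net extends uniquely to $F(P)$.
\item Every finite subnet of $F(P)$ of order at least $2$ is contained in $P$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Two lines of $P_k$ of different kinds have exactly one common point in $P_{k+1}$ and at every later stage. If $P$ is infinite, each $P_k$ has cardinality $|P|$, and so does $F(P)$.

(2) Let $f$ be a homomorphism from $P_k$ to a net. An extension to $P_{k+1}$ must send the point added for $\{\ell,m\}$ to the point $f[\ell]\cap f[m]$. This rule maps each old line $\ell$ into $f[\ell]$, and the new lines are singletons, so it defines a homomorphism. Now take the union over $k$.

(3) Let $K$ be such a subnet, and take the least $k$ with $K\subset P_k$. If $k>0$, then $K$ has a point outside $P_{k-1}$. This point is the only point of $P_k$ on one of its lines. But every line of $K$ contains at least two points of $K$.
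\end{proof}

\section{Net encoding of relational structures}\label{SecEncoding}

\begin{definition}
Let $r$ be a positive integer. An \demph{$r$-graph} $G=(X,Q_1,\dots,Q_r)$ is a non-empty set $X$ with $r$ irreflexive binary relations such that the undirected graph underlying $Q_1\cup\dots\cup Q_r$ is connected. An \demph{arc} is a triple $(i,x,y)$ with $(x,y)\in Q_i$. A \demph{morphism} of $r$-graphs is a map that preserves each $Q_i$.
\end{definition}

\begin{setting}\label{SetBlocks}
The encoding depends on the following choices, which we make once for each $r$.
\begin{itemize}
\item Put $n=\max(9,2r+1)$ and $L_i=L(\Sigma_{n+i})$ for $0\leq i\leq r$.
\item In $L_0$, choose a point $o$. Choose also $2r$ distinct rows $a_i^j$ and $2r$ distinct columns $b_i^j$, where $1\leq i\leq r$ and $j\in\{0,1\}$, none of which contains $o$.
\item In $L_i$, for $1\leq i\leq r$, choose two distinct rows and two distinct columns. They are also denoted by $a_i^0,a_i^1$ and $b_i^0,b_i^1$.
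\item Make these choices so that $a_1^0=t_2$ and $a_1^1=t_3$, both in $L_0$ and in $L_1$. This is used only in Theorem~\ref{ThmEmbedding}.
\end{itemize}
\end{setting}

\begin{lemma}\label{LemBlocks}
If $f\colon L_i\to L_k$ is a non-constant homomorphism, then $i=k$ and $f=\id$.
\end{lemma}
\begin{proof}
Since $L_i$ is simple, $f$ is an embedding. Its image is a subnet of order $n+i>(n+k)/2$, hence is all of $L_k$ by Lemma~\ref{LemSubnets}(2). So $i=k$, and $f=\id$ by asymmetry.
\end{proof}

\begin{definition}\label{DefEncoding}
The \demph{net encoding} $P(G)$ of an $r$-graph $G$ is the following system. Take a copy $B_x$ of $L_0$ for each $x\in X$, and a copy $B_e$ of $L_i$ for each arc $e=(i,x,y)$. These are the \demph{vertex blocks} and the \demph{arc blocks}. They are disjoint, except that the copies of $o$ in all the vertex blocks are identified to one point, again called $o$. Lines of different blocks are merged as follows.
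\begin{itemize}
\item The rows through $o$ of all the vertex blocks form one row. The same holds for the columns through $o$ and for the symbols through $o$.
\item For each $x,i,j$, the row $a_i^j$ of $B_x$ and the rows $a_i^j$ of all the blocks $B_{(i,x,y)}$ form one row $a_i^j(x)$.
\item For each $y,i,j$, the column $b_i^j$ of $B_y$ and the columns $b_i^j$ of all the blocks $B_{(i,x,y)}$ form one column $b_i^j(y)$.
\end{itemize}
Every other line of a block is a line of $P(G)$ by itself.
\end{definition}

No two lines of the same block are merged, so each block is a subnet of $P(G)$.

\begin{lemma}\label{LemPartial}
The system $P(G)$ is a partial net, and each of its subnets of order at least $2$ is contained in a block.
\end{lemma}
\begin{proof}
An arc block $B_{(i,x,y)}$ has no symbol in common with another block. It has a row in common with $B_z$ only if $z=x$, and a column only if $z=y$, and we have $x\neq y$. It has a row in common with $B_{(i',x',y')}$ only if $(i',x')=(i,x)$, and a column only if $(i',y')=(i,y)$. So an arc block never has lines of two kinds in common with another block.

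Now let $p,q$ be points on two common lines of different kinds. If they lie in a common block, then $p=q$. Otherwise, by the above, they lie in two different vertex blocks. The common lines of these blocks all pass through $o$, so $p=o=q$. Thus $P(G)$ is a partial net.

A subnet $K$ of order at least $2$ has a symbol that does not contain $o$, and that symbol is contained in one block $B$. Every row and every column of $K$ meets this symbol, and so is a line of $B$. A row of $B$ and a column of $B$ meet in $B$. Hence $K\subset B$.
\end{proof}

\begin{lemma}[Propagation of collapse]\label{LemCollapse}
A non-constant homomorphism $f$ from $P(G)$ to a partial net is injective on every block.
\end{lemma}
\begin{proof}
On each block, $f$ is constant or injective. Let $\ell,\ell'$ be any two distinct lines of the same kind of that block. Then $f[\ell]=f[\ell']$ in the constant case, and $f[\ell]\neq f[\ell']$ in the injective case by Lemma~\ref{LemImage}.

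For an arc $e=(i,x,y)$, the block $B_e$ has two rows in common with $B_x$ and two columns in common with $B_y$. So the same alternative holds for all three blocks. As $G$ is connected, the same alternative holds for all blocks.

Suppose that $f$ is constant on every block. Then each vertex block is sent to $f(o)$. Each arc block has a row in common with one vertex block and a column in common with another, so its image lies on the row and on the column of $f(o)$. Thus $f$ is constant.
\end{proof}

\begin{notation}
Two copies of the same net $L_i$ are identified by a unique isomorphism, which we call \demph{canonical}. For a morphism $h\colon G\to G'$, let $P(h)\colon P(G)\to P(G')$ be the map that restricts to the canonical isomorphisms
\[
B_x\to B_{h(x)},\qquad B_{(i,x,y)}\to B_{(i,h(x),h(y))}.
\]
It fixes $o$ and maps $a_i^j(x)$ into $a_i^j(h(x))$ and $b_i^j(y)$ into $b_i^j(h(y))$, so it is a homomorphism. Put $N(G)=F(P(G))$, and let $N(h)\colon N(G)\to N(G')$ be the extension of $P(h)$ given by Proposition~\ref{PropFree}(2). Both $P$ and $N$ are functors.
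\end{notation}

\begin{proposition}\label{PropEncoding}
Let $G,G'$ be $r$-graphs. Then $h\mapsto P(h)$ is a bijection from the morphisms $G\to G'$ onto the non-constant homomorphisms $P(G)\to P(G')$. The same holds with $N$ in place of $P$.
\end{proposition}
\begin{proof}
The map $P(h)$ is non-constant and determines $h$. By the uniqueness in Proposition~\ref{PropFree}(2), a homomorphism $N(G)\to N(G')$ is determined by its restriction to $P(G)$, and it is constant if that restriction is constant. It therefore suffices to show that every non-constant homomorphism $f\colon P(G)\to N(G')$ has the form $P(h)$.

Let $B$ be a block of $P(G)$. By Lemmas~\ref{LemCollapse} and~\ref{LemImage}, $f(B)$ is a finite subnet of order at least $2$. It lies in $P(G')$ by Proposition~\ref{PropFree}(3), and hence in a block $B'$ by Lemma~\ref{LemPartial}. By Lemma~\ref{LemBlocks}, $B$ and $B'$ are copies of the same $L_i$, and $f$ restricts to the canonical isomorphism between them.

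Define $h$ by $f(B_x)=B_{h(x)}$. For an arc $(i,x,y)$ of $G$, we have $f(B_{(i,x,y)})=B_{(i,x',y')}$ for some arc $(i,x',y')$ of $G'$. Computing $f[a_i^0(x)]$ in the vertex block and in the arc block gives
\[
a_i^0(h(x))=f[a_i^0(x)]=a_i^0(x').
\]
So $x'=h(x)$. In the same way, the column $b_i^0(y)$ gives $y'=h(y)$. Thus $h$ is a morphism and $f=P(h)$.
\end{proof}

\section{Semirigid nets of arbitrary order}\label{SecMain}

\subsection{Existence}

\begin{fact}[Vop\v{e}nka, Pultr and Hedrl\'{\i}n \cite{VPH}]\label{FactVPH}
On every set $X$ there is a binary relation $Q$ such that the identity is the only self-map of $X$ preserving $Q$.
\end{fact}

If $|X|\geq2$, such a relation is irreflexive, since a loop would yield a constant endomorphism.

\begin{theorem}\label{MainTheorem}
For every cardinal $\kappa\geq 7$, finite or infinite, there is a semirigid net of order $\kappa$. If $\kappa$ is infinite, there is a family of $2^\kappa$ semirigid nets of order $\kappa$ such that every homomorphism between two different members is constant.
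\end{theorem}
\begin{proof}
For finite $\kappa$, this follows from Proposition~\ref{PropFinite}. Let $X$ be a set of infinite cardinality $\kappa$, and take $Q$ as in Fact~\ref{FactVPH}. Put $W=\{(x,y)\in X^2\mid x\neq y\}$. Partition $W$ into $\kappa$ two-element sets, and let $\mathcal{S}$ be the family of subsets of $W$ that contain exactly one element of each. Then $|\mathcal{S}|=2^\kappa$, and no member of $\mathcal{S}$ contains another.

For $S\in\mathcal{S}$, the structure $G_S=(X,W,Q,S)$ is a $3$-graph. A morphism $G_S\to G_{S'}$ preserves $Q$, so it is the identity. This forces $S\subset S'$, and hence $S=S'$. By Proposition~\ref{PropEncoding}, the only non-constant homomorphisms among the nets $N(G_S)$ are the identities. Finally, $P(G_S)$ consists of $\kappa$ finite blocks, so $N(G_S)$ has order $\kappa$ by Proposition~\ref{PropFree}(1).
\end{proof}

\begin{corollary}\label{CorAllSets}
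Every set whose cardinality is neither $2$ nor $4$ carries a semirigid system of three equivalence relations.
\end{corollary}
\begin{proof}
The finite case is Z\'adori's theorem \cite{Zadori}. A net of infinite order $\kappa$ has $\kappa$ points, so Theorem~\ref{MainTheorem} gives the infinite case.
\end{proof}

\begin{remark}
The bound $7$ is sharp. The enumeration of small Latin squares shows that every net of order between $2$ and $6$ has a non-trivial automorphism (see \cite{MMM}).
\end{remark}

\subsection{Endomorphism monoids and complexity}

\begin{corollary}\label{CorUniversal}
There is a functor from the category of non-empty sets with a binary relation to the category of nets that maps each hom-set bijectively onto the corresponding set of non-constant homomorphisms. In particular, for every monoid $M$ there is a net whose non-constant endomorphisms form a monoid isomorphic to $M$.
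\end{corollary}
\begin{proof}
Send $(X,Q)$ to the $3$-graph on $\{\ast\}\sqcup(X\times\{0,1\})$ with
\[
Q_1=\{(\ast,(x,0))\mid x\in X\},\quad
Q_2=\{((x,0),(x,1))\mid x\in X\},\quad
Q_3=\{((x,0),(y,1))\mid (x,y)\in Q\}.
\]
A map between two such $3$-graphs preserves $Q_1$ and $Q_2$ exactly when it fixes $\ast$ and has the form $(x,j)\mapsto(\varphi(x),j)$. It then preserves $Q_3$ exactly when $\varphi$ preserves $Q$. So this construction is a fully faithful functor, and we compose it with $N$.

The last assertion follows from the classical theorem that every monoid is isomorphic to the endomorphism monoid of a non-empty set with a binary relation (see \cite{PT}).
\end{proof}

\begin{theorem}\label{ThmComplexity}
For each fixed $k\geq3$, deciding whether $k$ given equivalence relations on a finite set are semirigid is coNP-complete. The same holds when $k$ is part of the input.
\end{theorem}
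\begin{proof}
An endomorphism that is neither constant nor the identity can be verified in polynomial time, so the problem is in coNP. Since relations may be repeated, it suffices to prove hardness for $k=3$. We use the NP-completeness of graph $3$-colourability \cite{GJ}.

Let $\Gamma$ be a simple graph on $U=\{1,\dots,m\}$, where $m\geq1$, and put $V=U\times\{1,2,3\}$. Define a $4$-graph $G$ on $\{\ast\}\sqcup U\sqcup V$ as follows.
\begin{itemize}
\item $Q_1$ consists of the pairs $(u,v)$ and $((u,a),(v,b))$ with $u<v$.
\item $Q_2$ consists of the pairs $(u,v)$ that are adjacent in $\Gamma$, and the pairs $((u,a),(v,b))$ with $a\neq b$.
\item $Q_3$ is a directed path whose vertex set is $V$.
\item $Q_4=\{\ast\}\times(U\sqcup V)$.
\end{itemize}

Let $h$ be an endomorphism of $G$. Because of $Q_4$, it fixes $\ast$ and maps $U\sqcup V$ into itself. Because of $Q_3$, it fixes $V$ pointwise. The relation $Q_1$ connects $U$ and has no pair between $U$ and $V$, so $h(U)\subset U$ or $h(U)\subset V$. The only strictly increasing self-map of $U$ is the identity. In the first case, therefore, $h=\id$. In the second case $h(u)=(u,\chi(u))$ for some $\chi\colon U\to\{1,2,3\}$, and preservation of $Q_2$ says that $\chi$ is a proper colouring of $\Gamma$. Conversely, every proper $3$-colouring defines a non-identity endomorphism in this way.

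By Proposition~\ref{PropEncoding}, the system $P(G)$ is semirigid if and only if $\Gamma$ is not $3$-colourable. It consists of $O(m^2)$ copies of five fixed nets and can be constructed in polynomial time.
\end{proof}

\subsection{Subsystems of semirigid systems}
By Lemma~\ref{LemNecessary}, every subset of a semirigid system is a partial net. We finish by showing that there is no further restriction.

\begin{theorem}\label{ThmEmbedding}
Every finite partial net embeds into a finite semirigid net. Every partial net of infinite cardinality $\lambda$ embeds into a semirigid net of order $\kappa$, for each $\kappa>\lambda$.
\end{theorem}
\begin{proof}
\emph{The finite case.} By a theorem of Evans \cite{Evans}, every finite partial Latin square embeds into a finite Latin square. So it suffices to embed a net $K$ of finite order $k$. Put $n=17k$ and $H=17\Z_n$, so that $|H|=k$. Write $K\cong L(\Theta)$, where $\Theta=\{\theta_h\mid h\in H\}$ is sharply transitive on $H$. Obtain $\Sigma$ from $\Sigma_n$ by replacing, for each $h\in H$, the row $t_{4+h}$ with
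\[
g_h(x)=\begin{cases}4+\theta_h(x)&(x\in H)\\ 4+h+x&(x\notin H).\end{cases}
\]
This replaces one Latin subsquare, on the columns $H$ and the symbols $4+H$, with another. So $\Sigma$ is sharply transitive and $K$ embeds into $L(\Sigma)$.

The rows $\tau_0,\tau_1,\tau_2,t_2,t_3$ are unchanged and $D(g_h)\subset 4+H$. Hence Lemma~\ref{LemAffine} applies, and $L(\Sigma)$ is simple. At most $k+3$ members of $\Sigma$ are not translations, so for any automorphism we have $|J|\geq n-2(k+3)>n/2$. Then $A=\Z_n$, and the automorphism is trivial. Thus $L(\Sigma)$ is semirigid.

\emph{The infinite case.} By Proposition~\ref{PropFree}(1), it suffices to embed a net $K$ with $\lambda$ points. Take $X,W,Q$ as in the proof of Theorem~\ref{MainTheorem}, with $|X|=\kappa$, and put $G=(X,W,Q,\emptyset)$. Choose pairwise distinct elements $x_\ell\in X$, one for each line $\ell$ that is a row or a column of $K$. Form a system $P'$ on the disjoint union of $P(G)$ and $K$ by merging each row $\ell$ of $K$ with $a_3^0(x_\ell)$, and each column $\ell$ of $K$ with $b_3^0(x_\ell)$.

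The net $K$ has no line in common with an arc block, and at most one in common with each vertex block. So $P'$ is a partial net containing $P(G)$ and $K$. No symbols have been merged, so the proof of Lemma~\ref{LemPartial} shows that each subnet of $P'$ of order at least $2$ lies in $K$ or in a block of $P(G)$.

The net $F(P')$ has order $\kappa$, and we claim that it is semirigid. Each point of $K$ lies on a row and a column of $P(G)$. Together with Proposition~\ref{PropFree}(2), this shows that an endomorphism $f$ of $F(P')$ is determined by its restriction to $P(G)$. Suppose that $f$ is not constant. Then neither is this restriction, and $f$ is injective on each block by Lemma~\ref{LemCollapse}. By Proposition~\ref{PropFree}(3) and Lemma~\ref{LemBlocks}, each block is mapped either into $K$ or canonically onto a block.

Suppose that $f(o)\in K$. Then every vertex block is mapped into $K$. There are only $\lambda$ maps from $L_0$ to $K$, so there are $x\neq y$ with $f(B_x)=f(B_y)$. Call this subnet $M_0$, and put $M_1=f(B_{(1,x,y)})$. The subnets $M_0\cong L_0$ and $M_1\cong L_1$ have the rows $f[a_1^0(x)]$, $f[a_1^1(x)]$ and the column $f[b_1^0(y)]$ in common. By Lemma~\ref{LemSubnets}(1), $M_0\cap M_1$ is a subnet having these two rows. They correspond to $t_2$ and $t_3$ in both $L_0$ and $L_1$. A subnet with the rows $t_2,t_3$ has its set of columns closed under $t_2^{-1}t_3=t_1$, so it is the whole net. Hence $M_0=M_0\cap M_1=M_1$. This is impossible, because $L_0$ and $L_1$ have different orders.

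So $f(o)\notin K$, and each vertex block $B_x$ is mapped canonically onto a vertex block $B_{h(x)}$. The image of an arc block $B_{(i,x,y)}$, where $i\in\{1,2\}$, then meets the row $a_i^0(h(x))$. This row misses $K$, so the image is a block as well. Thus $f$ restricts to a non-constant endomorphism of $P(G)$. The only endomorphism of $G$ is the identity, so this restriction is the identity by Proposition~\ref{PropEncoding}. Therefore $f=\id$.
\end{proof}

\end{document}
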